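\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage{thm-restate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}

\newcommand\Z{\ensuremath{\mathbb{Z}}}
\newcommand\eps{\ensuremath{\varepsilon}}
\newcommand\K{\ensuremath{\mathcal{K}}}

\title{Neighborhood Covers for Graphs of\\ Linear Neighborhood Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{neighborhood cover} of a graph is a family of vertex sets, called clusters, such that every closed neighborhood lies in some cluster. Its \emph{overlap} is the maximum number of clusters that contain a vertex. In a class of linear neighborhood complexity, every $n$-vertex graph is known to have a cover of diameter $4$ and overlap $O(\log n)$. Constant diameter and constant overlap can be achieved in the main examples of such classes, including all classes of bounded expansion, twin-width, or merge-width.

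We show that linear neighborhood complexity does not imply constant overlap, and that the logarithmic bound is almost optimal. For every fixed $r\geq 2$, we obtain the following results, where $\log^{(r)}$ is the $r$-fold iterated logarithm.
(1) There is a class of linear neighborhood complexity with $n$-vertex graphs in which every cover of weak diameter at most $\log n/(2\log\log n)$ has overlap $\Omega(\log n/\log^{(r)}n)$. This holds even for the average number of clusters per vertex.
(2) In the same class, graphs of maximum degree $\Delta$ may require overlap $\Omega(\log\Delta/\log^{(r)}\Delta)$, however large a constant diameter is allowed.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Sparse neighborhood covers go back to Awerbuch and Peleg~\cite{AP90}. Such a cover consists of clusters of small diameter, so that the neighborhood of each vertex is contained in a cluster and no vertex belongs to many clusters. It reduces a computation about neighborhoods to separate computations in the clusters, at a cost governed by the overlap. For every $t\geq 1$, every $n$-vertex graph has a cover of radius $O(t)$ and overlap $O(tn^{1/t})$~\cite{AP90}. Graphs of large degree and large girth show that constant radius forces polynomial overlap in general.

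\paragraph{Covers in Structural Graph Theory.}
Covers of constant radius are a central tool in first-order model checking. Grohe, Kreutzer, and Siebertz~\cite{GKS17} constructed covers of overlap $n^{o(1)}$ in nowhere dense classes, and their construction has constant overlap in classes of bounded expansion. Overlap $n^{o(1)}$ was later achieved in structurally nowhere dense classes~\cite{DMS23} and in monadically stable classes~\cite{DEM24}.

The last of these results depends on a single parameter. The \emph{neighborhood complexity} $\pi_G(m)$ of a graph $G$ is the maximum number of distinct traces that closed neighborhoods leave on a set of at most $m$ vertices. Dreier et al.~\cite{DEM24} observed that a bound on $\pi_G$ gives a vertex order of low crossing number in the sense of Welzl~\cite{Wel88,CW89}, and that such an order gives a cover of diameter $4$ and small overlap.

\paragraph{Linear Neighborhood Complexity.}
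A class has \emph{linear neighborhood complexity} if there is a constant $c$ such that $\pi_G(m)\leq cm$ for all its graphs $G$ and all $m\geq 1$. Examples are the classes of bounded expansion~\cite{RSS19}, bounded twin-width~\cite{BFLP24}, and bounded merge-width~\cite{DT25,BG25}. For every class of linear neighborhood complexity, the method of~\cite{DEM24} yields covers of diameter $4$ and overlap $O(\log n)$; see~\cite{DDG26,DK26}.

The logarithm has recently been removed under two stronger hypotheses. Dreier, Gajarsk\'y, and Pilipczuk~\cite{DGP26} obtained constant overlap for monadically stable classes whose neighborhood complexity is inherently linear, that is, remains linear under first-order transductions. Drabik et al.~\cite{DDG26} obtained constant radius and constant overlap for classes of bounded merge-width. These results leave open whether linear neighborhood complexity alone suffices. We are not aware of any earlier lower bound for such classes that grows with $n$. In this paper we answer the question in the negative, and we determine the worst-case overlap up to an arbitrarily often iterated logarithm.

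\paragraph{Our Contributions.}
Let $r\geq 2$ be a fixed integer.
\begin{enumerate}
\item For every sufficiently large $n$, there is an $n$-vertex bipartite graph $G$ with $\pi_G(m)\leq 7^r m$ in which every cover of weak diameter at most $\log n/(2\log\log n)$ has total size $\Omega(n\log n/\log^{(r)}n)$, and hence overlap $\Omega(\log n/\log^{(r)}n)$ (Theorem~\ref{thm:main} in Section~\ref{sec:lb}). The $O(\log n)$ upper bound is therefore tight up to a factor of $\log^{(r)}n$.
\item For every sufficiently large $\Delta$ and every $D$, there is a graph of maximum degree at most $\Delta$ with $\pi_G(m)\leq 7^r m$ in which every cover of weak diameter at most $D$ has overlap $\Omega(\log\Delta/\log^{(r)}\Delta)$ (Theorem~\ref{thm:degree} in Section~\ref{sec:lb}).
\end{enumerate}
We do not know whether the factor $\log^{(r)}n$ can be removed altogether; see Section~\ref{sec:outlook}.

\paragraph{Related Previous Work.}
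The standard obstruction to sparse covers is a graph of large degree and large girth, or a subdivision of one; see Grohe et al.~\cite{GKRSS18}. Our Lemma~\ref{lem:cover} adapts this argument. The standard examples themselves are of no use here. If every edge of a $k$-regular graph on $m$ vertices is subdivided once, then the subdivision vertices leave $km/2$ traces on the original vertices. If every edge is subdivided twice, then there is a cover of constant radius and constant overlap.

To reduce the number of traces we use random lifts, which were studied by Amit and Linial~\cite{AL02}. The idea of controlling all connected vertex sets of a lift with the Local Lemma appears in the work of Bilu and Linial~\cite{BL06}. Our recursion on blocks of logarithmic length follows a familiar pattern from data structures for range queries~\cite{AS87}.

\paragraph{Relation to Orders of Low Crossing Number.}
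Dreier and Kuske~\cite{DK26} compute orders of crossing number $O(\log n)$ for linear neighborhood complexity in near-linear time. They point out that this crossing number is optimal already for cographs, by a result of Crespelle and Gambette~\cite{CG14}. That lower bound says nothing about covers: a connected cograph has diameter at most $2$, so its components form a cover of overlap $1$. Our bounds apply to all covers, however they are constructed.

\paragraph{Definitions.}
Graphs are finite and simple, and $N[v]$ is the closed neighborhood of a vertex $v$. A \emph{trace} on a set $A\subseteq V(G)$ is a set of the form $N[v]\cap A$ with $v\in V(G)$. A \emph{neighborhood cover}, or \emph{cover}, of $G$ is a family $\K$ of subsets of $V(G)$ such that for every vertex $v$, some $C\in\K$ contains $N[v]$. Its \emph{size} is $\sum_{C\in\K}|C|$, and its \emph{overlap} is $\max_v|\{C\in\K: v\in C\}|$. The overlap is at least the size divided by $|V(G)|$. The \emph{weak diameter} of $\K$ is the maximum distance in $G$ between two vertices of the same cluster. A lower bound for covers of bounded weak diameter also applies to covers of bounded radius or bounded strong diameter. Logarithms are to base $2$, and $\log^{(1)}x=\log x$ and $\log^{(t+1)}x=\log\log^{(t)}x$.

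\section{Lower Bounds on the Overlap}
\label{sec:lb}

In this section we derive both theorems from one key lemma, Lemma~\ref{lem:tower}, which is proved in Section~\ref{sec:towers}.

\paragraph{Intuition for the Construction.}
Let $B$ be a $k$-regular graph of large girth whose edges are properly colored with $k$ colors. Its subdivision has no sparse cover, but it has too many traces. We replace every vertex of $B$ by the leaves of a rooted tree. We replace an edge of color $j$ by a matching between the nodes at depth $j$ in the two trees. Every matched pair becomes a new vertex, adjacent to all leaves below its two nodes. Each leaf still has one neighbor of every color, which keeps the overlap of every cover at least $k/2$.

The traces on a set $U$ of leaves behave differently. If $U$ has no leaf below one of the two nodes of a pair, then the trace of that pair belongs to a laminar family, so there are only $O(|U|)$ such traces. It remains to choose the matchings so that only $O(|U|)$ pairs have leaves of $U$ below both nodes, and to do so with trees of size not much more than $2^k$.

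\paragraph{Towers.}
A \emph{$k$-colored graph} is a graph $B$ whose edge set is partitioned into $k$ perfect matchings, the \emph{colors} $1,\ldots,k$. A map between finite sets is \emph{uniform} if it is surjective and all its fibers have the same size. A \emph{tower} $T$ over $B$ consists of
\begin{itemize}
\item disjoint finite sets $V_0=V(B),V_1,\ldots,V_k,V_{k+1}=X$ and uniform maps $V_{j+1}\to V_j$ for $0\leq j\leq k$; and
\item for every $j\in\{1,\ldots,k\}$, a partition of $V_j$ into pairs, the \emph{links} of color $j$, such that the image in $V_0$ of every such link is an edge of color $j$.
\end{itemize}
We regard $T$ as a rooted forest with roots $V_0$ and \emph{leaves} $X$, in which the parent of a node is its image. The two nodes of a link are its \emph{ends}. The \emph{multiplicity} of $T$ is $|X|/|V(B)|$. A set $U\subseteq X$ \emph{spans} a link if both ends of the link have a descendant in $U$. The tower is \emph{$c$-sparse} if every $U\subseteq X$ spans at most $c|U|$ links.

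\begin{restatable}{lemma}{towerlemma}
\label{lem:tower}
For every integer $t\geq 1$ there is a constant $a_t\geq 1$ such that, if $k$ is a sufficiently large power of $2$, then every $k$-colored graph has a $(3\cdot 7^t)$-sparse tower of multiplicity at most $2^{a_tk\log^{(t)}k}$.
\end{restatable}

Given a tower $T$, let $Y$ be its set of links. Let $G(T)$ be the bipartite graph on $X\cup Y$ in which a leaf $x$ is adjacent to a link $y$ if $x$ is a descendant of an end of $y$. Every leaf has exactly one neighbor of each color. If $T$ is $c$-sparse, then $|Y|\leq c|X|$, because $X$ spans all links. Section~\ref{ssec:traces} bounds the neighborhood complexity of $G(T)$, Section~\ref{ssec:covers} bounds the size of its covers, and Section~\ref{ssec:parameters} chooses the parameters.

\subsection{Counting Traces}
\label{ssec:traces}

\begin{lemma}
\label{lem:traces}
If $T$ is $c$-sparse, then $G(T)$ has at most $(c+4)|A|$ traces on every nonempty vertex set $A$.
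\end{lemma}
\begin{proof}
Let $U=A\cap X$ and $L=A\cap Y$. The vertices of $A$ account for at most $|A|$ traces. We count the nonempty traces of the other vertices.

\smallskip\noindent\textbf{Leaves.}
The trace of a leaf $x\notin A$ is a subset of $L$. Mark the $2|L|$ ends of the links in $L$. The trace of $x$ is determined by the marked ancestors of $x$, and these are determined by the deepest one among them. Hence there are at most $2|L|$ nonempty traces of this kind.

\smallskip\noindent\textbf{Links.}
The trace of a link $y\notin A$ is a subset of $U$. At most $c|U|$ links are spanned by $U$. If $y$ is not spanned by $U$, then its trace is the set of descendants in $U$ of a single node. These sets form a laminar family on $U$, which has at most $2|U|$ nonempty members.

\smallskip
Including the empty trace, the total is at most $|A|+2|L|+(c+2)|U|+1\leq (c+4)|A|$.
\end{proof}

\subsection{The Size of a Cover}
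\label{ssec:covers}

\begin{lemma}
\label{lem:cover}
Let $T$ be a tower over a $k$-colored graph $B$ of girth at least $D+2$. Then every cover $\K$ of $G(T)$ of weak diameter at most $D$ satisfies
\[
\sum_{C\in\K}|C\cap X|\geq \frac{k|X|}{2}.
\]
\end{lemma}
\begin{proof}
Let $p(x)\in V(B)$ be the root above a leaf $x$. If two leaves have a common neighbor in $G(T)$, then their roots are equal or adjacent in $B$. For every cluster $C$ that meets $X$, fix a leaf $x_C\in C$. Then $p(C\cap X)$ is contained in the ball of radius $\lfloor D/2\rfloor$ around $p(x_C)$ in $B$. By the girth assumption, this ball induces a tree $\tau_C$. We root $\tau_C$ at $p(x_C)$.

For every link $y$, choose a cluster $C(y)\supseteq N[y]$. Both ends of $y$ have descendants in $C(y)$, so the image of $y$ in $B$ is an edge of $\tau_{C(y)}$. One endpoint of this edge is a child of the other in $\tau_{C(y)}$. Call the end of $y$ that is mapped to the child the \emph{outer end} of $y$. Let $P$ be the set of pairs $(x,y)$ such that the leaf $x$ is a descendant of the outer end of the link $y$. For each color $j$, exactly half of the nodes of $V_j$ are outer ends, and all nodes of $V_j$ have equally many leaves below them. Thus $|P|=k|X|/2$.

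If $(x,y)\in P$, then $x\in C(y)$. It therefore suffices to show that $(x,y)\mapsto(x,C(y))$ is injective on $P$. Given $x$ and $C=C(y)$, the image of $y$ in $B$ is the edge from $p(x)$ to its parent in $\tau_C$. This determines the color of $y$, and $x$ has only one neighbor of that color.
\end{proof}

\subsection{Choice of Parameters}
\label{ssec:parameters}

Erd\H{o}s and Sachs~\cite{ES63} proved that for all $k,g\geq 3$ there is a $k$-regular graph of girth at least $g$ with at most $4k^g$ vertices. Its bipartite double cover also has girth at least $g$, and it is a union of $k$ perfect matchings by K\H{o}nig's theorem. So there is a $k$-colored graph $B(k,g)$ of girth at least $g$ with at most $8k^g$ vertices.

Fix $r\geq 2$. We use Lemma~\ref{lem:tower} with $t=r-1$, and we write $a=a_{r-1}$ and $c=3\cdot 7^{r-1}$. Note that $c+5\leq 7^r$. For a sufficiently large integer $M$, let $k(M)$ be the largest power of $2$ that is at most $\log M/(3a\log^{(r)}M)$. Then
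\begin{equation}
\label{eq:k}
\frac{\log M}{6a\log^{(r)}M}\leq k(M)\leq\log M,
\end{equation}
and so $\log^{(r-1)}k(M)\leq\log^{(r)}M$. By Lemma~\ref{lem:tower}, every $k(M)$-colored graph has a $c$-sparse tower of multiplicity at most $M^{1/3}$.

\begin{theorem}
\label{thm:main}
For every integer $r\geq 2$ there is an $\eps>0$ with the following property. For every sufficiently large $n$, there is an $n$-vertex bipartite graph $G$ such that $\pi_G(m)\leq 7^rm$ for all $m\geq 1$, and every cover of $G$ of weak diameter at most $\log n/(2\log\log n)$ has size at least $\eps n\log n/\log^{(r)}n$. In particular, its overlap is at least $\eps\log n/\log^{(r)}n$.
\end{theorem}
\begin{proof}
Let $k=k(n)$ and $D=\lfloor\log n/(2\log\log n)\rfloor$. Let $T$ be a $c$-sparse tower of multiplicity at most $n^{1/3}$ over $B(k,D+2)$. By~\eqref{eq:k}, we have $k^D\leq n^{1/2}$. Hence the number $n_0$ of vertices of $G(T)$ satisfies
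\[
n_0\leq(c+1)|X|\leq(c+1)\cdot 8k^{D+2}\cdot n^{1/3}\leq 8(c+1)\,n^{5/6}\log^2n\leq n.
\]
Let $G$ consist of $\lfloor n/n_0\rfloor\geq n/(2n_0)$ disjoint copies of $G(T)$, together with enough isolated vertices to make $n$ vertices in total.

\smallskip\noindent\textbf{Complexity analysis.}
Let $A\subseteq V(G)$. By Lemma~\ref{lem:traces}, a copy of $G(T)$ that contains $s\geq 1$ vertices of $A$ contributes at most $(c+4)s$ traces. An isolated vertex in $A$ contributes one trace, and all remaining vertices have an empty trace. Thus $\pi_G(m)\leq(c+4)m+1\leq 7^rm$.

\smallskip\noindent\textbf{Overlap analysis.}
Consider a cover of $G$ of weak diameter at most $D$. Each cluster lies in a single component of $G$, so Lemma~\ref{lem:cover} applies to every copy of $G(T)$ separately. The size of the cover is at least
\[
\frac{n}{2n_0}\cdot\frac{k|X|}{2}\geq\frac{kn}{4(c+1)}.
\]
By~\eqref{eq:k}, the theorem holds with $\eps=1/(24a(c+1))$.
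\end{proof}

The multiplicity of the tower does not depend on the girth of the base graph. This gives a bound in terms of the degree, with no restriction on the diameter.

\begin{theorem}
\label{thm:degree}
For every integer $r\geq 2$ there is an $\eps>0$ with the following property. For every sufficiently large $\Delta$ and every integer $D\geq 1$, there is a bipartite graph $G$ of maximum degree at most $\Delta$ such that $\pi_G(m)\leq 7^rm$ for all $m\geq1$, and every cover of $G$ of weak diameter at most $D$ has overlap at least $\eps\log\Delta/\log^{(r)}\Delta$.
\end{theorem}
\begin{proof}
Let $k=k(\Delta)$, let $T$ be a $c$-sparse tower of multiplicity at most $\Delta^{1/3}$ over $B(k,D+2)$, and let $G=G(T)$. A leaf has degree $k\leq\Delta$, and a link has degree at most $2\Delta^{1/3}\leq\Delta$. Lemma~\ref{lem:traces} bounds $\pi_G$. By Lemma~\ref{lem:cover}, some leaf lies in at least $k/2$ clusters, and the claim follows from~\eqref{eq:k}.
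\end{proof}

\begin{remark}
The graphs $G(T)$ have a simple geometric realization. Place the leaves on a line in the order of a depth-first traversal of the forest. Then the neighborhood of every link is a union of two intervals, so $G(T)$ is an incidence graph of points and double intervals.
\end{remark}

\section{Construction of Sparse Towers}
\label{sec:towers}

In this section we prove Lemma~\ref{lem:tower}. Section~\ref{ssec:lifts} constructs a lift in which the edges inside any vertex set $U$ project to only $O(|U|)$ edges of the base graph. Inserting such a lift after every color already gives an $O(1)$-sparse tower of multiplicity $k^{O(k)}$. To reduce the multiplicity, we insert a lift only after every block of about $\log k$ colors, and we treat the colors within a block recursively. One step of this recursion is analyzed in Section~\ref{ssec:step}, and the induction is carried out in Section~\ref{ssec:induction}.

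\subsection{Lifts with Small Shadows}
\label{ssec:lifts}

Let $H$ be a graph and let $b$ be a positive integer. Orient the edges of $H$ arbitrarily, and assign a value $\alpha_e\in\Z_b$ to every edge $e$. The corresponding \emph{$b$-lift} of $H$ has vertex set $V(H)\times\Z_b$. For every edge $e$ directed from $u$ to $v$ and every $z\in\Z_b$, it has an edge between $(u,z)$ and $(v,z+\alpha_e)$, whose \emph{image} is $e$. If $H$ is a colored graph, then every edge of the lift inherits the color of its image, and each color is again a perfect matching. The \emph{shadow} of a set $U\subseteq V(H)\times\Z_b$ is the set of images of the edges that have both endpoints in $U$.

We use the general form of the Lov\'asz Local Lemma~\cite[Chapter~5]{AS16}. Suppose that each event $\mathcal{E}$ in a finite family is mutually independent of all other events outside a subfamily $\Gamma(\mathcal{E})$. Suppose also that there are numbers $x_{\mathcal{E}}\in[0,1)$ with $\Pr[\mathcal{E}]\leq x_{\mathcal{E}}\prod_{\mathcal{E}'\in\Gamma(\mathcal{E})}(1-x_{\mathcal{E}'})$ for every $\mathcal{E}$. Then with positive probability none of the events occurs.

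\begin{lemma}
\label{lem:lift}
Let $k\geq 2$. Every graph $H$ of maximum degree at most $k$ has a $k^8$-lift in which the shadow of every vertex set $U$ has at most $3|U|$ edges.
\end{lemma}
\begin{proof}
Let $b=k^8$. For $U\subseteq V(H)\times\Z_b$ and $v\in V(H)$, let $U_v=\{z:(v,z)\in U\}$, and let $W(U)=\{v:U_v\neq\emptyset\}$.

\smallskip\noindent\textbf{Minimal counterexamples.}
Fix a lift, and suppose that $U$ is an inclusion-minimal set whose shadow has more than $3|U|$ edges. Then $|U_v|<k$ for all $v$. Otherwise, deleting $\{v\}\times U_v$ would remove at least $k$ vertices from $U$ and at most $k$ edges from its shadow, and would leave a smaller counterexample. Further, $H[W(U)]$ is connected, since both $|U|$ and the size of the shadow are additive over the components of this graph.

Call $(U,F)$ a \emph{witness of order $s$}, where $s\geq 1$, if $|U|=s$, $|U_v|<k$ for all $v$, the graph $H[W(U)]$ is connected, and $F$ is a set of $3s$ edges of $H[W(U)]$. It suffices to find a lift in which there is no witness $(U,F)$ such that the shadow of $U$ contains $F$.

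\smallskip\noindent\textbf{Counting witnesses.}
Fix a vertex $v$ of $H$, and consider the witnesses of order $s$ with $v\in W(U)$. The set $W(U)$ is connected and has between $2$ and $s$ vertices. So it is the vertex set of a walk of length $2s$ that starts at $v$, which leaves at most $k^{2s}$ choices. Given $W(U)$, there are at most $\binom{sb}{s}\leq(eb)^s$ choices for $U$. The graph $H[W(U)]$ has at most $ks/2$ edges, so there are at most $(ek/6)^{3s}\leq k^{3s}$ choices for $F$. Altogether there are at most $(ek^{13})^s$ such witnesses.

\smallskip\noindent\textbf{The random lift.}
Choose the values $\alpha_e$ independently and uniformly at random. For a witness $(U,F)$ of order $s$, let $\mathcal{E}(U,F)$ be the event that the shadow of $U$ contains $F$. An edge $e$ directed from $u$ to $v$ is in the shadow of $U$ if and only if $\alpha_e\in U_v-U_u$. This has probability at most $k^2/b=k^{-6}$. Thus $\Pr[\mathcal{E}(U,F)]\leq k^{-18s}$. The event depends only on the values $\alpha_e$ with $e\in F$, so it is mutually independent of all events $\mathcal{E}(U',F')$ with $W(U')\cap W(U)=\emptyset$.

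Give each event $\mathcal{E}$ of order $s$ the weight $x_{\mathcal{E}}=(2k^{-18})^s$. For a fixed vertex $v$, the total weight of the events with $v\in W(U)$ is at most
\[
\sum_{s\geq 1}\left(\frac{2e}{k^5}\right)^s\leq\sum_{s\geq1}5^{-s}<\frac12 .
\]
The product of $1-x_{\mathcal{E}}$ over these events is therefore at least $1/2$. Since $|W(U)|\leq s$, every event $\mathcal{E}$ of order $s$ satisfies
\[
x_{\mathcal{E}}\prod_{\mathcal{E}'\in\Gamma(\mathcal{E})}(1-x_{\mathcal{E}'})\geq(2k^{-18})^s\cdot 2^{-s}=k^{-18s}\geq\Pr[\mathcal{E}].
\]
By the Local Lemma, there is a lift in which none of the events occurs.
\end{proof}

\subsection{One Recursive Step}
\label{ssec:step}

\begin{lemma}
\label{lem:step}
Suppose that every $\ell$-colored graph has a $c$-sparse tower of multiplicity at most $\mu$. Let $k=q\ell\geq 2$ for a positive integer $q$. Then every $k$-colored graph has a $(7c+15)$-sparse tower of multiplicity at most $(\mu k^8)^q$.
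\end{lemma}
\begin{proof}
Let $B$ be a $k$-colored graph. Divide the colors into \emph{blocks} $1,\ldots,q$, each consisting of $\ell$ consecutive colors.

\smallskip\noindent\textbf{Construction.}
We define colored graphs $B_0=B,B_1,\ldots,B_q$, where $B_i$ uses the colors of blocks $i+1,\ldots,q$. For $i=1,\ldots,q$, we obtain $B_i$ from $B_{i-1}$ as follows.
\begin{enumerate}
\item Let $T_i$ be a $c$-sparse tower of multiplicity $\mu_i\leq\mu$ over the spanning subgraph of $B_{i-1}$ formed by block $i$. Let $Z_i$ be the set of leaves of $T_i$.
\item Identify $Z_i$ with $V(B_{i-1})\times\{1,\ldots,\mu_i\}$ so that the first coordinate of a leaf is its root. Let $H_i$ be the graph on $Z_i$ that consists of $\mu_i$ disjoint copies of $B_{i-1}$, with the edges of block $i$ deleted.
\item Let $B_i$ be the $k^8$-lift of $H_i$ given by Lemma~\ref{lem:lift}.
\end{enumerate}
The maps $V(B_i)\to Z_i\to V(B_{i-1})$ are uniform, and they send every edge of $B_i$ to an edge of $B_{i-1}$ of the same color. Concatenate the levels $1,\ldots,\ell$ of $T_1,\ldots,T_q$ along these maps, keep all their links, and take $X=V(B_q)$ as the set of leaves. The result is a tower $T$ over $B$ of multiplicity at most $(\mu k^8)^q$.

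\smallskip\noindent\textbf{Sparsity analysis.}
Fix $U\subseteq X$. For $0\leq i\leq q$, let $S_i$ be the image of $U$ in $V(B_i)$, so that
\[
|S_0|\leq|S_1|\leq\cdots\leq|S_q|=|U|.
\]
For $1\leq i\leq q$, let $R_i$ be the set of links of $T_i$ that $U$ spans in $T$. We have to bound $\sum_i|R_i|$. For $0\leq i\leq q$, let $E_i$ be the set of edges of $B_i$ that are images of links in $R_{i+1}\cup\cdots\cup R_q$. All edges of $E_i$ have both endpoints in $S_i$, and $E_q=\emptyset$. For $i<q$ and $W\subseteq S_i$, let $W^+$ be the set of vertices of $S_{i+1}$ whose image in $V(B_i)$ is in $W$.

\begin{claim}
\label{claim:local}
For every $i<q$ and every $W\subseteq S_i$, the following hold:
\begin{enumerate}[(a)]
\item at most $c|W^+|$ links in $R_{i+1}$ have an image with both endpoints in $W$;
\item at most $(c+3)|W^+|$ edges in $E_i$ have both endpoints in $W$.
\end{enumerate}
\end{claim}

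To prove (a), consider such a link. Each of its ends has a descendant in $U$, and the image of this descendant in $V(B_{i+1})$ belongs to $W^+$. So in the tower $T_{i+1}$, the link is spanned by the image of $W^+$ in $Z_{i+1}$. This image has at most $|W^+|$ elements, and $T_{i+1}$ is $c$-sparse.

To prove (b), first note that by (a), at most $c|W^+|$ of the edges in question have a color in block $i+1$. Each of the others is the image of an edge in $E_{i+1}$, which has both endpoints in $W^+$. It is therefore the image of an edge of $H_{i+1}$ in the shadow of $W^+$. By Lemma~\ref{lem:lift}, this shadow has at most $3|W^+|$ edges. This proves the claim.

\smallskip
Applying the claim to $W=S_i$ for every $i$ would lose a factor of $q$. We avoid this loss by applying it only where $U$ branches. For $i<q$, let $W_i$ be the set of vertices of $S_i$ that have at least two preimages in $S_{i+1}$, and let $w_i=|W_i^+|$. Every vertex of $S_i$ has at least one preimage, and $d\leq 2(d-1)$ for $d\geq 2$. Hence $w_i\leq 2(|S_{i+1}|-|S_i|)$, and
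\begin{equation}
\label{eq:branch}
\sum_{i=0}^{q-1}w_i\leq 2|U|.
\end{equation}

Define an auxiliary rooted forest $\Phi$ on the elements of all sets $E_i$ and $R_i$, in which the parent of an element of $E_{i+1}\cup R_{i+1}$ is its image in $E_i$. The roots of $\Phi$ are the edges in $E_0$, and its leaves are exactly the links spanned by $U$. In any rooted forest, the number of leaves is at most the number of roots plus the number of nodes that share their parent with another node. By Claim~\ref{claim:local}(b) with $W=S_0$, there are at most $(c+3)|U|$ roots.

Suppose that an edge $e\in E_i$ has two children in $\Phi$. Both have the color of $e$. So they are two links of the same color, or two edges of $B_{i+1}$ of the same color, and in either case they are disjoint. Each child has one end mapped to each endpoint of $e$, and all these ends have descendants in $U$. It follows that both endpoints of $e$ are in $W_i$.

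We can now count the children of all such edges $e\in E_i$. By Claim~\ref{claim:local}(a) with $W=W_i$, at most $cw_i$ of them are links. The others are edges in $E_{i+1}$ with both endpoints in $W_i^+$, and there are none if $i=q-1$. If $i<q-1$, then Claim~\ref{claim:local}(b) bounds their number by $(c+3)|(W_i^+)^+|$. A vertex of $W_i^+$ either has a single preimage in $S_{i+2}$, or it has all its preimages in $W_{i+1}^+$. Thus $|(W_i^+)^+|\leq w_i+w_{i+1}$. By~\eqref{eq:branch}, the number of links spanned by $U$ is at most
\begin{align*}
(c+3)|U|+c\sum_{i=0}^{q-1}w_i+(c+3)\sum_{i=0}^{q-2}(w_i+w_{i+1})
&\leq\big((c+3)+2c+4(c+3)\big)|U|\\
&=(7c+15)|U|.\qedhere
\end{align*}
\end{proof}

\subsection{Towers of Small Multiplicity: Proof of Lemma~\ref{lem:tower}}
\label{ssec:induction}

It remains to iterate Lemma~\ref{lem:step}.

\towerlemma*
\begin{proof}
Let $c_t=3\cdot 7^t-5/2$, so that $c_0=1/2$ and $c_t=7c_{t-1}+15$. We prove by induction on $t$ that the towers can be chosen to be $c_t$-sparse.

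A $1$-colored graph $B$ has a $c_0$-sparse tower of multiplicity $1$: let $V_1$ and $X$ be copies of $V(B)$, and let the links be the edges of $B$. Lemma~\ref{lem:step} with $\ell=1$ then gives every $k$-colored graph a $c_1$-sparse tower of multiplicity at most $k^{8k}$. This is the case $t=1$, with $a_1=8$.

Let $t\geq 2$, and let $\ell$ be the smallest power of $2$ with $\ell\geq\log k$. If $k$ is a sufficiently large power of $2$, then $\ell$ divides $k$ and the induction hypothesis applies to $\ell$-colored graphs. Moreover, $\ell\leq 2\log k$ implies $\log^{(t-1)}\ell\leq 2\log^{(t)}k$, and we have $\log^{(t)}k\geq 1$. By Lemma~\ref{lem:step}, every $k$-colored graph has a $c_t$-sparse tower whose multiplicity has logarithm at most
\[
\frac{k}{\ell}\left(a_{t-1}\,\ell\log^{(t-1)}\ell+8\log k\right)\leq(2a_{t-1}+8)\,k\log^{(t)}k .
\]
So we may take $a_t=2a_{t-1}+8$.
\end{proof}

\section{Outlook}
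\label{sec:outlook}

Linear neighborhood complexity guarantees covers of constant diameter and overlap $O(\log n)$, and we have shown that no bound of the form $O(\log n/\log^{(r)}n)$ holds for all such classes. Indeed, the class given by Theorem~\ref{thm:main} for $r+1$ violates it. In particular, the constant-overlap theorems of~\cite{DGP26,DDG26} do not extend to all classes of linear neighborhood complexity.

A small gap remains, since each additional iteration of the logarithm multiplies our bound on $\pi_G(m)/m$ by a constant. Is there a single class of linear neighborhood complexity that requires overlap $\Omega(\log n)$, or does every such class have covers of constant diameter and overlap $o(\log n)$? A first step would be to decide whether $c$-sparse towers of multiplicity $2^{O(k)}$ exist over graphs of large girth for a fixed $c$.

Our graphs contain large half-graphs, formed by the links along a root-to-leaf path and the leaves that branch off this path. Does linear neighborhood complexity imply constant overlap when large half-graphs are excluded? Finally, our construction controls only the traces of neighborhoods of radius $1$. We do not know whether constant overlap is possible when the balls of every fixed radius leave linearly many traces.

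\end{document}
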